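# Every beam scatters densely in the planar Newtonian N-body problem with one light body

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery asked whether a beam of $N$-body solutions with prescribed incoming velocities scatters onto a dense set of outgoing velocities. We prove that it does in the plane, for every $N\ge3$ and every beam, provided one mass is sufficiently small compared with the others. The other masses are arbitrary. If binary collisions are regularized, every incoming state is joined to every outgoing state of the same energy.

## 1. Introduction

Let $X$ be the configuration space of the planar Newtonian $N$-body problem, with centre of mass at the origin and the mass norm. Let $S$ be its unit sphere and $S^*\subset S$ the collision-free part. All positive energies are equivalent by scaling, so we fix the energy $1/2$. For $a,b\in S^*$, a solution $\gamma$ *goes from $a$ to $b$* if
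$$\gamma(t)/|t|\to a\quad(t\to-\infty),\qquad \gamma(t)/t\to b\quad(t\to+\infty).$$
The *beam* of $a$ consists of the solutions with the first limit. Its *image* is the set of $b$ reached by collision-free solutions of the beam.

Duignan, Moeckel, Montgomery and Yu [5] call the determination of this image the main problem of hyperbolic scattering. "Does a scattered beam have a dense image?" is the fourth of Montgomery's *Four Open Questions for the N-Body Problem* [15].

**Previous results.** For $N=2$ the image is $S\setminus\{-a\}$. For $N\ge3$ the best results I know are these.

- For generic $a$, the image has nonempty interior [5].
- In the isosceles three-body problem with regularized binary collisions, Moeckel [14] reaches essentially all isosceles shapes for a range of masses. He uses numerical results of Simó. These shapes form a one-dimensional set.
- For planar strong-force potentials $r^{-\alpha}$, $\alpha\ge2$, Lie and Yu [10] join every $a$ to every $b$. Collisions have infinite action there. They describe the Newtonian problem as largely open.
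- Chen and Yu [4] construct symmetric scattering orbits in the restricted problem.

The one-sided problem, which prescribes $\gamma(0)$ and $b$, was solved by Maderna and Venturelli [11].

**Theorem.** *Let $n\ge2$ and $m_1,\dots,m_n>0$. There is $m_*>0$ such that, for $0<m<m_*$, the planar Newtonian problem with the $N=n+1$ masses $m_1,\dots,m_n,m$ has the following properties.*

1. *For all $a,b\in S^*$ there is a solution from $a$ to $b$ with at most finitely many collisions. Each is a binary collision of the light body, continued by Levi-Civita regularization.*
2. *For every $a\in S^*$, the image of the beam of $a$ contains an open subset of $S$ of full measure. In particular, it is dense.*

The threshold $m_*$ does not depend on $a$ or $b$, and the light body may carry any share of the energy. This answers Montgomery's question in the plane for an open set of masses, for each $N\ge3$. Arbitrary masses and the spatial problem are not covered.

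**Method.** We use the central idea of Berti, Polimeni and Terracini [2], which builds on [16]. One subtracts the divergent part of the action on a half-line and studies the minimum as a value function, through estimates uniform in the data. Here two such value functions serve as terminal costs at the two ends of a scattering orbit.

Between the ends, the light body is forced topologically to make about $m^{-1/2}$ trips between heavy bodies. As $m\to0$, the number of trips becomes an extra angle, as in Galperin's billiard [7]. An angle larger than $\pi$ prevents escape to infinity. This is a form of Gordon's tied condition [8], and the same threshold appears in [10]. The main new point is that, for an angle only slightly larger than $\pi$, some path is still cheaper than every path through total collision.

We also use Marchal's averaging [13, 6], the branched covers of the $n$-centre problem [9], and Mañé's idea of generic uniqueness [12].

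## 2. The renormalized action

Normalize $\sum m_i=1$ and assume $m\le1$. Let $Z=\{z\in\mathbb C^n:\sum m_iz_i=0\}$. For a pair $e=(i,j)$, $i<j$, write $z_e=z_i-z_j$, $r_e=|z_e|$ and $M_e=m_im_j$. The mass inner product and the potential of the heavy bodies are
$$\langle z,z'\rangle=\sum_eM_e\,z_e\cdot z'_e,\qquad U(z)=\sum_eM_e/r_e .$$
Let $q$ be the position of the light body relative to the heavy centre of mass. Put $\varepsilon^2=m/(1+m)$ and $y=\varepsilon q$. Then $X=Z\times\mathbb C$, with $x=(z,y)$ and $|x|^2=|z|^2+|y|^2$. Set
$$U_\varepsilon=U(z)+\sum_i\frac{mm_i}{|q-z_i|},\qquad L_\varepsilon=\tfrac12|\dot x|^2+U_\varepsilon+\tfrac12,\qquad L_0=\tfrac12|\dot x|^2+U(z)+\tfrac12 .$$

For $b\in S^*$, let $\mathcal H_b$ be the set of $\gamma\in H^1_{\rm loc}([0,\infty),X)$ with $\dot\gamma-b\in L^2$. Following [16, 2], define
$$A_b(\gamma)=\int_0^\infty\Big(\tfrac12|\dot\gamma-b|^2+U_\varepsilon(\gamma)-U_\varepsilon((t+1)b)\Big)dt-\langle b,\gamma(0)\rangle+\text{const}.$$
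For fixed $\varepsilon,b$ and bounded $\gamma(0)$, this functional is coercive and weakly lower semicontinuous [16, 2]. Let $v_b(x)$ be its minimum subject to $\gamma(0)=x$, and choose the constant so that $v_b(0)=0$.

By Marchal's theorem [13, 6], fixed-end action minimizers have no interior collisions. Hence the minimizers defining $v_b$ are collision-free for $t>0$.

Expanding the square gives $A_b(\gamma)=\int_0^tL_\varepsilon+A_b(\gamma(t+\cdot))$. Thus $v_b$ is *dominated*: along every path,
$$v_b(\gamma(s))\le\int_s^tL_\varepsilon+v_b(\gamma(t)).$$
The *excess* $A_b(\gamma)-v_b(\gamma(0))$ therefore does not increase when an initial piece of $\gamma$ is removed. For paths on $\mathbb R$, put
$$\mathcal A(\gamma)=A_a(\gamma(-\,\cdot))+A_b(\gamma).$$
This is invariant under time translation.

The next estimates are uniform in $m$ and $b$, even when $b$ approaches a collision.

**Lemma 1.** *There is $C$, depending only on the heavy masses, such that every $\gamma\in\mathcal H_b$ of excess at most $E$ satisfies*
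$$\int_0^t\big(|\dot\gamma-b|^2+U_\varepsilon(\gamma)\big)\le C(E+t^{1/3})\qquad(t>0).\tag{1}$$
*Moreover,*
$$|v_b(x)-v_b(x')+\langle b,x-x'\rangle|\le C|x-x'|^{1/2}.\tag{2}$$

*Proof.* Choose the heavy positions and $y$ independently and uniformly in the unit disc, and recentre to obtain a random $\xi\in X$. Then $\mathbb E\,U_\varepsilon(x+\rho\xi)\le C/\rho$ for all $x$ and $\rho>0$. Add $\min(s,t-s)^{2/3}\xi$ to the uniform motion from $x$ to $x'$ on $[0,t]$. For some $\xi$, the resulting path satisfies
$$\int_0^t\big(\tfrac12|\dot x-b|^2+U_\varepsilon\big)\le\frac{|x'-x-tb|^2}{2t}+Ct^{1/3}.\tag{3}$$

Let $\sigma(t)$ be the mean of $\dot\gamma-b$ on $[0,t]$. Comparison with (3) gives
$$\int_0^t\big(\tfrac12|\dot\gamma-b-\sigma(t)|^2+U_\varepsilon\big)\le E+Ct^{1/3}.$$
So $|\sigma(t/2)-\sigma(t)|^2\le C(E+t^{1/3})/t$. Since $\sigma(\infty)=0$, summing over the times $2^kt$ gives $|\sigma(t)|^2\le C(E+t^{1/3})/t$. This proves (1).

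For (2), let $\gamma$ be a minimizer from $x$ and put $t=|x-x'|^{3/2}$. Replace $\gamma|_{[0,t]}$ by the path (3) from $x'$ to $\gamma(t)$. By (1), its integral is at most $Ct^{1/3}$. This gives one inequality, and exchanging $x,x'$ gives the other. ∎

Suppose $|\gamma(0)|\le R$ and $\mathcal A(\gamma)\le0$. By (2), both halves have excess at most $C_R$. By (1), $|\gamma(t)-tb|\le C_Rt^{2/3}$ for $t\ge1$. Cauchy–Schwarz on dyadic intervals then gives
$$|\gamma(t)/t-b|\le\int_t^\infty\Big|\frac d{ds}\frac{\gamma(s)}s\Big|\,ds\le C_Rt^{-1/3}\qquad(t\ge1),\tag{4}$$
and likewise in the past.

We also need a quantitative form of Marchal's theorem. Let $I$ be a compact interval, $z\in H^1(I,Z)$, and let $\psi:I\to[0,1]$ be Lipschitz and zero at the endpoints. Obtain $z^\xi$ by displacing body $i$ by $\psi(t)\xi$, with $\xi\in\mathbb C$, and recentring.

**Lemma 2.** *Write $\mathcal U(\xi)=\int_IU(z^\xi)$. Suppose $\mathcal U(0)\le\Lambda$ and*
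$$\tfrac12\big(\mathcal U(\xi)+\mathcal U(-\xi)\big)\ge\mathcal U(0)-\Lambda|\xi|^2-E\qquad(|\xi|\le1).$$
*Then, for each pair $e$ containing $i$ and each $0<\sigma<1$,*
$$|\{t:\psi=1,\ r_e\le\sigma\}|\le C(\Lambda\sigma^2+E\sigma).$$
*If $E=0$, body $i$ has no collision in the interior of $\{\psi=1\}$.*

*Proof.* The Poisson kernel $P_\sigma(\xi)=\frac{\sigma}{2\pi}(|\xi|^2+\sigma^2)^{-3/2}$ of the half-space satisfies
$$\int_{\mathbb C}\frac{P_\sigma(\xi)\,d\xi}{|u+\psi\xi|}=\frac1{\sqrt{|u|^2+\psi^2\sigma^2}},\qquad\int_{|\xi|\le1}|\xi|^2P_\sigma\le\sigma,\qquad\int_{|\xi|>1}P_\sigma\le\sigma .$$
The hypothesis and the two inequalities give $\mathcal U(0)-\int\mathcal UP_\sigma\le2\Lambda\sigma+E$. By the identity, the left side is at least $M_e(1-2^{-1/2})/\sigma$ times the measure in question.

At a collision time $t_0$ of an $H^1$ path, $r_e(t)=o(|t-t_0|^{1/2})$. The measure is then not $O(\sigma^2)$. ∎

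**Lemma 3.** *For each $\tau>0$ there is $\eta>0$, independent of $b$, with the following property. If $m\le\eta$ and $\gamma\in\mathcal H_b$ has excess at most $\eta$, then all $r_e\ge\eta$ on $[\tau,\infty)$.*

*Proof.* Suppose $r_e(t_0)<\eta$ with $t_0\ge\tau$. Let $I=[t_0-\tau,t_0+\tau]$, and take $\psi=1$ on its middle half. By (1), $\int_IU$ is bounded.

Compare $\gamma$ with the paths
$$\big(z^{\pm\xi},\ y+\varepsilon(\tau-|t-t_0|)^{2/3}\xi'\big),$$
where $\xi'$ is uniform in the unit disc. Averaged over the sign and $\xi'$, the kinetic action increases by $O(|\xi|^2+m)$, and the light body's potential contributes $O(m)$. So Lemma 2 applies with bounded $\Lambda$ and $E=O(\eta)$.

On the other hand, (1) applied from $t_0$ gives $r_e(t_0+s)\le\eta+C(s+\sqrt{\eta s}+s^{2/3})$. If such paths existed for arbitrarily small $\eta$, we would obtain $c\sigma^{3/2}\le C\sigma^2$ for all small $\sigma$, which is false. ∎

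## 3. A branched cover

Let $\mathrm{Conf}\subset Z$ be the collision-free set and $\Sigma=\mathrm{Conf}/\mathbb C^*$ the space of heavy *shapes*. Put $\alpha=\arg(z_1-z_2)$ and use the coordinate $(q-z_2)/(z_1-z_2)$ in the plane. This identifies $(\mathrm{Conf}\times\mathbb C)/\mathbb R_{>0}$ with $S^1\times\Sigma\times\mathbb C$.

Planar configuration spaces are aspherical, so the universal cover $\tilde\Sigma$ is contractible. Contract it smoothly, and extend the resulting motions of the bodies to isotopies of the plane. We obtain homeomorphisms $h_\sigma$ of $\mathbb C$, continuous in $\sigma\in\tilde\Sigma$, which carry the heavy bodies to $1,\dots,n$. Each is the identity outside a disc whose radius is locally bounded in $\sigma$.

Slit $\mathbb C$ along the upward vertical rays from $1,\dots,n$. Take one copy, or *sheet*, for each element $g$ of the group $\langle s_1,\dots,s_n\mid s_i^2=1\rangle$. Glue sheets $g$ and $gs_i$ crosswise along the $i$-th slit. The resulting surface $\Pi$ is a simply connected regular branched cover of $\mathbb C$. Its sheets are the vertices of a tree, and each edge corresponds to a line separating $\Pi$.

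The maps $h_\sigma^{-1}$ make
$$\mathcal S=\mathbb R\times\tilde\Sigma\times\Pi$$
a branched cover of $(\mathrm{Conf}\times\mathbb C)/\mathbb R_{>0}$. Near $q=z_i$ it is the Levi-Civita double cover, with coordinate $\sqrt{q-z_i}$.

For $e=(i,j)$, the equation
$$\cosh\zeta_e=(2q-z_i-z_j)/z_e$$
has continuous local solutions on $\mathcal S$, unique up to $\zeta\mapsto\pm\zeta+2\pi ik$. Since $\mathcal S$ is simply connected, we can fix a global solution $\zeta_e$. It does not depend on $\alpha$.

An *$e$-passage* of a path is a time interval with $q\in z_i+\mathbb R_{\ge0}z_e$ at one end and $q\in z_j-\mathbb R_{\ge0}z_e$ at the other. These rays correspond to $\operatorname{Im}\zeta_e\in2\pi\mathbb Z$ and $\operatorname{Im}\zeta_e\in\pi+2\pi\mathbb Z$. So a change of $\operatorname{Im}\zeta_e$ by $D$ forces at least $|D|/\pi-2$ non-overlapping $e$-passages.

A *lifted path* from $a$ to $b$ is a path with halves in $\mathcal H_a,\mathcal H_b$ and no collisions between heavy bodies, together with a continuous lift $[-\infty,\infty]\to\mathcal S$ of its class modulo dilations. It is a *local minimizer* if $\mathcal A$ is finite and minimal among nearby lifted paths with the same endpoints in $\mathcal S$. "Nearby" means that both the paths and the lifts are uniformly close.

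**Proposition 4.** *If $m$ is small enough, there is a local minimizer from $a$ to $b$ for all $a,b\in S^*$.*

We prove this by contradiction in Sections 4–6. Suppose it fails for pairs $(a_\varepsilon,b_\varepsilon)$ along a sequence $\varepsilon\to0$. From now on $\varepsilon$ belongs to this sequence. By (2), we may assume
$$a_\varepsilon\to a=(a_z,a_y),\qquad b_\varepsilon\to b=(b_z,b_y),\qquad v_{a_\varepsilon}\to v^-,\qquad v_{b_\varepsilon}\to v^+,$$
the last two limits being locally uniform. The unit vectors $a,b$ may have collisions.

## 4. The limit problem

The functions $v^\pm$ vanish at $0$ and satisfy (2), with $b$ and $a$ respectively. They are dominated for $L_0$, because translating $y$ by a suitable constant of size at most $\varepsilon$ makes the light body's potential contribute $O(m)$ along any fixed compact path.

By (1), minimizers from a given point converge along a subsequence. Lower semicontinuity and domination show that the limit is a *calibrated ray*:
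$$v^\pm(x(0))=\int_0^tL_0+v^\pm(x(t)).$$

### An extra angle π is cheaper than total collision

**Lemma 5.** *There are $H^1$ functions $z:[s,t]\to Z$ and $\theta:[s,t]\to\mathbb R$, with $\theta$ nondecreasing from $0$ to $\pi$, such that*
$$v^-(z(s),0)+\int_s^t\big(\tfrac12|\dot z|^2+\tfrac12|z|^2\dot\theta^2+U+\tfrac12\big)+v^+(z(t),0)<0 .$$

*Proof.* On a calibrated ray from $0$, $y$ is linear in time and $z$ minimizes the heavy action. So $z$ is a solution ejected from total collision.

We use the classical asymptotics of total collision (see [6]). Along a sequence $\lambda\to0$, the paths $\lambda^{-1}z(\lambda^{3/2}t)$ converge locally uniformly to a homothetic motion $\rho(t)s_\pm$. Here $s_\pm\in\mathrm{Conf}$ is a unit central configuration, $\rho(0)=0$, and $\dot\rho=\sqrt{2U_\pm/\rho}$ with $U_\pm=U(s_\pm)$.

By (2), we may assume $\lambda^{-1/2}v^\pm(\lambda z,0)\to u^\pm(z)$ locally uniformly. Calibration gives
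$$u^\pm(\rho s_\pm)\le-2\sqrt{2U_\pm\rho},\tag{5}$$
since $y=O(\lambda^{3/2})$ changes $v^\pm$ by only $O(\lambda^{3/4})$. The right side of (5) is minus the action of the homothetic motion.

By scaling, it suffices to prove the lemma with $u^\pm$ in place of $v^\pm$ and without the term $\frac12$. By symmetry assume $U_-\ge U_+$. We join two halves at $e^{i\beta}s_-$, increase $\theta$ by $\pi/2$ on each, and average over $\beta\in[-\pi,\pi]$.

*First half.* Put $\omega=\sqrt{\beta^2+\pi^2/4}<2\pi$. Let $\sqrt\rho\,e^{i\phi/2}$ run along the segment from $\sqrt{\rho_0}$ to $e^{i\omega/2}$, timed so that $\dot\rho^2+\rho^2\dot\phi^2=2U_-/\rho$. Take
$$z=\rho e^{i\beta\phi/\omega}s_-,\qquad\theta=\pi\phi/(2\omega).$$
The action is $2\sqrt{2U_-}\,|\sqrt{\rho_0}-e^{i\omega/2}|$. Add (5) and let $\rho_0\to\infty$. The resulting bound is $-2\sqrt{2U_-}\cos(\omega/2)$. Since $\cos(\omega/2)\ge1-\omega^2/8$, its mean is at most
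$$-2\sqrt2\,(1-7\pi^2/96)\sqrt{U_-}<-0.79\sqrt{U_-}.$$

*Second half.* On $[0,2t_0]$, take
$$z=\rho(t)s_++\min(1,2-t/t_0)\,e^{i\beta}s_-,$$
where $\rho(t)s_+$ is the homothetic motion. Without the added term, its action plus $u^+$ at the endpoint is at most $0$, by (5).

The mean kinetic increment is $1/(2t_0)$. The potential increment on $[t_0,2t_0]$ is $O(t_0^{-1/3})$. As $t_0\to\infty$, the mean potential increment of each pair on $[0,t_0]$ tends to a positive multiple of
$$Q=\int_0^\infty\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\beta}{|\rho+e^{i\beta}|}-\frac1\rho\Big)\sqrt\rho\,d\rho .$$
Put $c_k=4^{-k}\binom{2k}k$, so that $c_k^2\le1/(\pi k)$ for $k\ge1$. The inner mean equals $\sum c_k^2\rho^{2k}$ for $\rho<1$ and $\sum c_k^2\rho^{-2k-1}$ for $\rho>1$. Hence
$$Q=-\frac43+\sum_{k\ge1}c_k^2\Big(\frac1{2k+3/2}+\frac1{2k-1/2}\Big)\le-\frac43+\frac\pi6<0 .$$

Finally, the mean of $|z|^2$ is at most $1+\rho^2$, and $\int_0^\infty dt/(1+\rho^2)=\pi/(2\sqrt{U_+})$. Take $\dot\theta$ proportional to $1/(1+\rho^2)$. Its mean cost is at most $\frac\pi4\sqrt{U_+}+o(1)$.

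Since $\pi/4<0.79$, the total mean is negative for large $\rho_0$ and $t_0$. So some $\beta$ works. ∎

### Twisted paths

Put $g=(a_z+b_z)/2$, and choose a unit vector $d\in Z$ with $g=|g|d$. Fix a small $\delta>0$ and put $\Theta=(1+\delta)\pi$. Let $\mathcal W$ be the open set of $C^1$ weights $w=(w_e)$ on $[0,\Theta]$ such that
$$M_e|d_e|<w_e<M_e(|d_e|+\delta).$$
The norms $\ell=\ell_\theta(z)=\sum_ew_e(\theta)r_e$ satisfy
$$\langle d,z\rangle\le\ell\le(1+\delta)|z|,\qquad\ell\ge c|z|.\tag{6}$$

A *twisted path* is a pair $(x,\theta)$ such that:

- $x=(z,y)\in H^1_{\rm loc}(\mathbb R,X)$;
- $\theta$ is absolutely continuous and nondecreasing, with limits $0$ and $\Theta$;
- $\dot\theta=0$ almost everywhere on $\{y\ne0\}$.

Define
$$F_w(x,\theta)=\sup_{s<t}\Big[v^-(x(s))+\int_s^t\big(L_0+\tfrac12\ell^2\dot\theta^2\big)+v^+(x(t))\Big],\qquad\mu(w)=\inf F_w .$$
By domination, the bracket increases with the interval. Also, for every $t$,
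$$F_w(x,\theta)\ge v^-(x(t))+v^+(x(t))+\tfrac12\int_{\mathbb R}\ell^2\dot\theta^2.\tag{7}$$

Attach calibrated rays to the path of Lemma 5 and multiply $\theta$ by $1+\delta$. By (6), we can fix $\delta$ so small that $\mu(w)<0$ for all $w\in\mathcal W$.

**Lemma 6.** *Locally uniformly in $w$, there is $C$ with the following property. After a time translation, each twisted path with $F_w\le0$ has $|x(0)|\le C$ and $\int\ell^2\dot\theta^2\le C$, and the increase of $\theta$ outside $[-t,t]$ is at most $Ct^{-1/2}$. These translates $x$ are bounded in $H^1_{\rm loc}$.*

*Proof.* Let $\lambda=\max(1,\inf|x|)$, and translate so that $|x(0)|\le2\lambda$. From $F_w\le0$, (2) and (7), we get $\int\ell^2\dot\theta^2\le C\lambda$ and
$$\int_0^t|\dot x-b|^2\le C\lambda+C|x(t)-x(0)|^{1/2},$$
with a similar bound in the past. Cauchy–Schwarz gives $|t|/2\le|x(t)|\le2|t|$ for $|t|\ge C\lambda$.

Since $\ell\ge c|x|$ on $\{y=0\}$, another use of Cauchy–Schwarz bounds the increase of $\theta$ outside $I=[-D\lambda,D\lambda]$ by $CD^{-1/2}$. It remains to bound $\lambda$. Assume $\lambda>1$, and fix $D$ so large that the increase $\Theta'$ of $\theta$ on $I$ is at least $(\Theta+\pi)/2$.

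On $I$, put $\phi=\pi(\theta-\theta(-D\lambda))/\Theta'$. Let $t_1,t_2$ be the extreme points of the support of $\dot\phi$, so that $y(t_1)=y(t_2)=0$. Define $p=-a$ before $t_1$, $p=b$ after $t_2$, and in between
$$p=\big(\tfrac12(b_z-a_z)-g\cos\phi,\ 0\big).$$
Then $\langle p,x\rangle$ is continuous. On $[t_1,t_2]$ we have $1-|p|^2\ge|g|^2\sin^2\phi$, because the difference is affine in $\cos\phi$ and nonnegative at $\cos\phi=\pm1$. By (6),
$$\frac d{dt}\langle p,x\rangle\le|p||\dot x|+\sqrt{1-|p|^2}\,\ell\dot\phi\le\tfrac12\big(1+|\dot x|^2+\ell^2\dot\phi^2\big).$$
Integrate over $I$ and use (2) at both ends:
$$0\ge F_w\ge\tfrac12\Big(1-\frac{\pi^2}{\Theta'^2}\Big)\int_I\ell^2\dot\theta^2-C\sqrt{D\lambda}\ge\frac{c\lambda}D-C\sqrt{D\lambda}.$$
This bounds $\lambda$. ∎

By Lemma 6 and (7), $\mu$ is finite and locally Lipschitz on $\mathcal W$. A Lipschitz function on an open subset of a separable Banach space is Gâteaux differentiable at some point [1, Theorem 6.42]. **Fix such a point $w$**, and write $F=F_w$ and $\mu=\mu(w)$.

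**Lemma 7.** *The infimum $\mu$ is attained. There is $R$ such that every minimizer has the following properties.*

- (a) *On the interval $\{0<\theta<\Theta\}$, $y=0$ and $\theta$ is strictly increasing.*
- (b) *$z(t)\in\mathrm{Conf}$ for all $t$.*
- (c) *$|x|<R$ whenever $\Theta/4\le\theta\le3\Theta/4$.*
- (d) *The ratios $r_e/r_{e'}$, as functions of $\theta\in(0,\Theta)$, do not depend on the minimizer.*

*Proof.* By (7), paths with $F\le\mu/2$ stay uniformly away from $x=0$. So $\ell\ge c$ on $\{y=0\}$, and $\dot\theta$ is bounded in $L^2$. Lemma 6 and lower semicontinuity give a minimizer, and Lemma 6 also gives (c).

Regard $G=\ell^2\dot\theta$ as an integrable function of $\theta$, defined almost everywhere. The variations $\theta+s\varphi(\theta)$, with $\varphi\in C_c^\infty(0,\Theta)$, give
$$\int_0^\Theta G\,(\varphi'+\varphi\,\partial_\theta\ell/\ell)\,d\theta=0 .$$
The ratio $\partial_\theta\ell/\ell=\sum w_e'r_e/\sum w_er_e$ is bounded. Hence $G$ is continuous and lies between positive constants. In particular, $\dot\theta$ is bounded.

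(a) Between two zeros of $y$, minimality forces $y=0$. This gives the first claim. Suppose $\theta$ is constant, with value in $(0,\Theta)$, on an interval. Move the preceding increment $h$ of $\theta$ onto that interval. This saves at least $ch$ and costs $O(h^2)$, a contradiction.

(b) Replace $z$ by $z^{\pm\xi}$, keeping $y$ and $\theta$. Since $|u+h|+|u-h|-2|u|\le|h|^2/|u|$, the symmetric second difference of $\ell^2$ is at most $C|\xi|^2(1+|z|U(z))$. As $\dot\theta$ is bounded and $U(z)$ is locally integrable, Lemma 2 applies with $E=0$.

(d) The function $w'\mapsto F_{w'}(x,\theta)-\mu(w')$ has a minimum at $w$. So the derivative of $\mu$ in a direction $(\varphi_e)$ is
$$\sum_e\int_0^\Theta\varphi_e\,Gr_e/\ell\;d\theta .$$
The continuous functions $Gr_e/\ell$ are therefore the same for all minimizers. ∎

Fix one minimizer, translated so that $\theta(0)=\Theta/2$. Ratios of distances determine a shape up to reflection. Choose a small closed ball $B\subset\Sigma$ around its shape at time $0$, excluding the mirror shape if that is different. By (d) and continuity, there is $0<\delta_1<\Theta/4$ with the following property.

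**(B)** If a minimizer has its shape in $B$ at one time with $|\theta-\Theta/2|\le\delta_1$, then its shape is in the interior of $B$ at all such times.

For $n=2$, $\Sigma$ is a point and this condition is empty.

## 5. Counting passages

**Lemma 8.** *Let $\gamma_\varepsilon$ be paths without heavy collisions on a compact interval $I$. Assume they are bounded in $H^1$, converge uniformly to $x=(z,y)$, and satisfy $\varepsilon\operatorname{Var}_I(\arg z_{\varepsilon,e})\to0$ for all $e$.*

*Select non-overlapping passages of $\gamma_\varepsilon$, and put mass $\varepsilon$ at the start of each selected $e$-passage. Suppose these measures converge weakly to $\nu^e$. Then each $\nu^e$ is carried by $\{y=0\}$, we have $\sum_er_e\nu^e=f\,dt$ with $f\in L^2$, and*
$$\liminf\int_IL_\varepsilon(\gamma_\varepsilon)\ge\int_I\big(L_0(x)+\tfrac12f^2\big).$$

*Proof.* Near a time where $y\ne0$, the light body is far away in an almost fixed direction. Each $e$-passage there turns $z_{\varepsilon,e}$ by an angle of at least $1$. So there are $o(1/\varepsilon)$ such passages.

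Let $h$ be a weak $L^2$ limit of $|\dot y_\varepsilon|$, so that $h\ge|\dot y|$. Given $t_0$ and $\sigma>0$, each $e$-passage near $t_0$ displaces $q$ by at least $r_e(t_0)-\sigma$ when $\varepsilon$ is small. If $r_e(t_0)>0$, this follows by projecting on the direction of $z_e(t_0)$, and otherwise it is trivial. Since the passages do not overlap, $h\,dt\ge\sum r_e\nu^e$.

Finally, $\dot y=0$ almost everywhere on $\{y=0\}$, so $h^2\ge|\dot y|^2+f^2$. The remaining terms are lower semicontinuous. ∎

Now consider lifted paths from $a_\varepsilon$ to $b_\varepsilon$ with $|\gamma(0)|\le R$ and $\mathcal A\le0$. By (4), there is $T_0$ such that the following hold uniformly for small $\varepsilon$. The analogous statements hold in the past.

**(T1)** Suppose $(b_z)_e\ne0$. Then $\arg z_e$ has bounded oscillation on $[T_0,\infty)$. There are at most $Ct^{-1/3}/\varepsilon$ non-overlapping $e$-passages after any time $t\ge T_0$.

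Indeed, projection on the direction of $(b_z)_e$ shows that each passage displaces $y(s)/s$ by at least $c\varepsilon$.

**(T2)** Suppose $b_z=0$. On $[T_0,\infty)$, each $e$-passage turns $z_e$ by an angle of at least $1$. For every $e$, the sign of $\operatorname{Re}\zeta_e$ is constant and nonzero there, and
$$\operatorname{sign}(\operatorname{Re}\zeta_e)\operatorname{Im}\zeta_e+\arg z_e$$
has bounded oscillation.

Indeed, $|q|\ge|z|/(2\varepsilon)$ and $\arg q$ is almost constant, so $\pm\zeta_e$ is close to a determination of $\log(4q/z_e)$.

## 6. Proof of Proposition 4

### Step 1. A reference path

Fix $0<\kappa<|\mu|/3$. Truncate the chosen minimizer, rescale $\theta$ slightly, and approximate. By Lemma 7, we obtain a polynomial path $z:[t_-,t_+]\to\mathrm{Conf}$ and a smooth $\theta$ such that:

- $\dot\theta>0$, $\theta(t_-)=0$, $\theta(0)=\Theta/2$ and $\theta(t_+)=\Theta$;
- $|z(0)|<R$, and the shape of $z(0)$ is interior to $B$;
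- three heavy bodies are collinear at only finitely many times;
- with $y=0$, the bracket defining $F$ on $[t_-,t_+]$ is less than $\mu+\kappa$.

Let $P=\binom n2$, and list all pairs periodically as $e_1,e_2,\dots$, with period $P$. If $a_z\ne0$, arrange that $(a_z)_{e_1}\ne0$. Take $K\ge1/\kappa$ large, with $(b_z)_{e_K}\ne0$ if $b_z\ne0$. Choose even integers $J_k$, $1\le k\le K$, such that
$$\varepsilon J_k\to(P\Theta/K)\,w_{e_k}(k\Theta/K)\qquad(\varepsilon\to0).$$

Cut $[t_-,t_+]$ at the times when $\theta$ is a multiple of $P\Theta/K$. Divide each piece among its consecutive indices $k$ in proportion to $w_{e_k}r_{e_k}$, evaluated at the start of the piece. This gives $K$ time intervals, called *blocks*. Boundedly many contain a collinearity time; shorten these by a bounded factor to avoid it. Then shorten all blocks slightly, leaving gaps.

In block $k$, with $e_k=(i,j)$, put
$$q=\tfrac12(z_i+z_j)+\tfrac12z_{e_k}\Gamma(t).$$
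Here $\Gamma$ runs $J_k/2$ times, counterclockwise and at constant speed, around the boundary of a thin neighbourhood of $[-1,1]$. The neighbourhood is independent of $\varepsilon$, and so thin that $q$ encircles no third body. In the gaps, use collision-free arcs independent of $\varepsilon$. For $n=2$, keep $\Gamma$ constant in the gaps. At $t_\pm$, attach minimizers for $v_{a_\varepsilon}$ and $v_{b_\varepsilon}$.

Call this path $\gamma^0$, and choose a lift. Let $\tilde B$ be the lift of $B$ containing its lifted shape at time $0$.

For $n=2$, we also arrange that $\operatorname{Re}\zeta_e\ge0$ at both endpoints. At $-\infty$ this is done by choosing the sign of $\zeta_e$. At $+\infty$ it is done, if necessary, by adding one loop around $z_1$ alone in the gap after the last block.

Outside boundedly many blocks, $|\dot y|$ approximates $\ell\dot\theta$ on each block. The exceptional blocks cost $O(1/K)$, and the light body's potential contributes $O(m)$ on $[t_-,t_+]$. With $K$ large, small gaps and thin neighbourhoods, we therefore have
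$$\mathcal A(\gamma^0)\le\mu+2\kappa<0\tag{8}$$
for small $\varepsilon$. By (1) near $t_\pm$, and Lemma 3 further out, there is $0<\eta\le\kappa$, independent of $\varepsilon$, with all $r_e\ge\eta$ along $\gamma^0$.

Fix $T\ge\max(1/\kappa,2T_0,2|t_\pm|)$, large compared with $K^3$. In Steps 1 and 2, the symbols $O$ and $o$ refer to $\varepsilon\to0$ with all these choices fixed.

Cut $[-T,T]$ at the ends of blocks $1,\dots,K-1$, obtaining $K$ *stages*.

**(R)** During stage $k$ of $\gamma^0$, $\operatorname{Im}\zeta_{e_k}$ changes by $\pm\pi J_k+o(1/\varepsilon)$. For $e\ne e_k$, the oscillation of $\operatorname{Im}\zeta_e$ is $o(1/\varepsilon)$.

To see this, note that each lap changes $\operatorname{Im}\zeta_{e_k}$ by the same amount $\pm2\pi$. A lap encloses at most one body of any other pair $e$, so $\zeta_e$ takes at most two determinations during the block. The gaps contribute $O(1)$.

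On $[t_+,T]$ the path is minimizing, so its action is a difference of values of $v_{b_\varepsilon}$. By domination, the limit of this action is at most the $L_0$-action of a limit path. Lemma 8 therefore excludes $c/\varepsilon$ passages there, for any $c>0$. The same holds on $[-T,t_-]$. This proves (R).

### Step 2. Walls

Let $\mathcal C_0$ be the set of lifted paths with the same endpoints as $\gamma^0$ such that
$$\mathcal A\le0,\qquad r_e\ge\eta\ \text{on }\mathbb R\text{ for all }e,\qquad|\gamma(0)|\le R,$$
and whose lifted shape at time $0$ lies in $\tilde B$. By (1), on $[-2T,2T]$ their lifted shapes stay in a compact set $\mathcal K\subset\tilde\Sigma$, and each $\arg z_e$ has bounded variation. These bounds do not depend on $\varepsilon$.

Let $k_\pm$ be the integers nearest to $K\big(\frac12\pm\frac{\delta_1}{2\Theta}\big)$.

**Lemma 9.** *For small $\varepsilon$ there are disjoint closed sets $W_1,\dots,W_{K-1}\subset\mathcal S$. Each separates $\mathcal S$ into two open sides, "before" and "after", and they are nested in this order. Moreover:*

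- (W1) *$\gamma^0$ is before $W_1$ at time $-T$, between $W_{k_-}$ and $W_{k_+}$ at time $0$, and after $W_{K-1}$ at time $T$.*
- (W2) *A path in $\mathcal C_0$ going from $W_{k-1}$ to $W_k$ within $[-T,T]$ makes at least $J_k-o(1/\varepsilon)$ non-overlapping $e_k$-passages on the way.*
- (W3) *No path in $\mathcal C_0$ meets $W_1$ during $[-2T,-T/2]$, or $W_{K-1}$ during $[T/2,2T]$.*

*Proof.* First let $n\ge3$, so that $e_k\ne e_{k+1}$.

Over $\mathcal K$, the oscillation of $\operatorname{Im}\zeta_e$ on a closed sheet is bounded. On compact parts this is clear. Near infinity it holds because $h_\sigma$ is the identity and the slits are straight. The bound is the same for all sheets, since deck transformations act on $\zeta_e$ by $\pm\zeta_e+2\pi ik$. Thus $\operatorname{Im}\zeta_e$ defines a function $f_e$ on the tree, up to $O(1)$.

Let $g_0,\dots,g_K$ be sheets containing $\gamma^0$ at the endpoints of the stages. Stage $k$ visits every vertex of the segment $[g_{k-1},g_k]$. Write
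$$[g_{k-1},g_k]\cap[g_k,g_{k+1}]=[g_k',g_k],\qquad g_0'=g_0,\quad g_K'=g_K.$$
The vertices of $[g'_k,g_k]$ are visited in both stages $k$ and $k+1$. By (R), every $f_e$ equals $f_e(g_k)+o(1/\varepsilon)$ on them.

Since $f_{e_k}$ changes by about $\pi J_k$ in stage $k$, the segments $[g_{k-1},g'_{k-1}]$ and $[g'_k,g_k]$ are disjoint. So the segments $[g'_{k-1},g'_k]$ are nontrivial and join without backtracking. They form the geodesic from $g_0$ to $g_K$.

Let $W_k$ be $\mathbb R\times\tilde\Sigma$ times the line corresponding to the edge that follows $g'_k$ on this geodesic. Over $\mathcal K$,
$$\operatorname{Im}\zeta_e=f_e(g_k)+o(1/\varepsilon)\quad\text{on }W_k.\tag{9}$$
This gives (W2). By (R), stage $k$ visits neither $g'_{k-2}$ nor $g'_{k+1}$, so it lies between $W_{k-2}$ and $W_{k+1}$. Time $0$ belongs to a stage within $P+1$ of $K/2$. This gives the middle assertion of (W1). The other two follow from the construction and (W3).

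For (W3), suppose $\gamma\in\mathcal C_0$ is on $W_{K-1}$ at a time $t\in[T/2,2T]$. Put
$$D_e=|\operatorname{Im}\zeta_e(\gamma(t))-\operatorname{Im}\zeta_e(\gamma^0(T))|.$$
By (9) and (R), $D_{e_K}=\pi J_K+o(1/\varepsilon)$, while $D_e=o(1/\varepsilon)$ for $e\ne e_K$. But the two paths have the same endpoint at $+\infty$.

- If $b_z\ne0$, then (T1) gives $D_{e_K}\le CT^{-1/3}/\varepsilon+C$. This contradicts the choice of $T$, since $\varepsilon J_K\ge c/K$.
- If $b_z=0$, then (T2) gives $D_e=|\alpha(\gamma(t))-\alpha(\gamma^0(T))|+O(1)$ for every $e$. So all the $D_e$ agree up to $O(1)$, again a contradiction.

The past is treated in the same way.

Now let $n=2$, and put $\chi=\operatorname{Im}\zeta_e+\alpha$. Let $W_k$ be the level set of $\chi$ through the end of stage $k$. All laps change $\operatorname{Im}\zeta_e$ in the same direction, and $\alpha$ has bounded oscillation on $[-2T,2T]$. This gives the ordering, (W1) and (W2). By (T1), or by (T2) and our choice of signs, $\chi$ oscillates by at most $CT^{-1/3}/\varepsilon+C$ on each tail $|t|\ge T/2$. This gives (W3) as above. ∎

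### Step 3. Constrained minimization

Let $\mathcal C\subset\mathcal C_0$ consist of the paths satisfying the conditions in (W1), with contact with the walls allowed. It contains $\gamma^0$.

The functional $\mathcal A$ attains its minimum on $\mathcal C$. Indeed, a minimizing sequence has a weakly convergent subsequence. By (4), its classes modulo dilations converge uniformly on $[-\infty,\infty]$. The lifts have a common initial point, and locally they involve only continuous square roots of convergent functions. So they are equicontinuous and have a convergent subsequence. All the constraints are closed, and $\mathcal A$ is lower semicontinuous.

Now let $\kappa\to0$, so that $K,T\to\infty$ and $\eta\to0$. For each $\kappa$, choose $\varepsilon\le\kappa$ so small that (8) and Lemma 9 hold and the following are all at most $\kappa$:

- $\varepsilon$ times the sum of the errors in (W2);
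- the sum of the distances of the numbers $\varepsilon J_k$ from their limits;
- $\varepsilon\operatorname{Var}_{[-T,T]}\arg z_e$, for every $e$ and every path in $\mathcal C_0$.

Let $\gamma_\kappa$ minimize $\mathcal A$ on $\mathcal C$. By (1), a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$ to a path $x=(z,y)$. Domination and (8) give $v^-(x(t))+v^+(x(t))\le\mu<0$. Hence $x(t)\ne0$ for all $t$.

### Step 4. The limit minimizes F

Choose times $-T\le\tau_1<\dots<\tau_{K-1}\le T$ at which $\gamma_\kappa$ meets the successive walls, with $\tau_{k_-}\le0\le\tau_{k_+}$. In $[\tau_{k-1},\tau_k]$, select the $J_k-o(1/\varepsilon)$ passages given by (W2). Let $\nu_\kappa^e$ be the measures of Lemma 8, and put
$$\theta_\kappa(t)=(\Theta/K)\,\#\{k:\tau_k\le t\}.$$
The choice of $J_k$ gives, uniformly in $t$ as $\kappa\to0$,
$$\nu^e_\kappa((-\infty,t])=\int_0^{\theta_\kappa(t)}w_e+o(1).\tag{10}$$
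By Helly's theorem, we may assume $\theta_\kappa\to\theta$ pointwise.

No mass escapes to infinity. If $b_z\ne0$, then (T1) gives $\nu_\kappa^{e_K}([t,\infty))\le Ct^{-1/3}$. If $b_z=0$, then (T2) gives $\nu_\kappa^e([T_0,\infty))\le\kappa$. In both cases (10) yields $\theta(+\infty)=\Theta$. Similarly $\theta(-\infty)=0$.

By (10), each limit measure $\nu^e$ is comparable to $d\theta$. By Lemma 8, $d\theta$ is carried by $\{y=0\}$, where $z\ne0$, and $\sum r_e\nu^e$ is absolutely continuous. Hence $\theta$ is absolutely continuous and $\sum r_e\nu^e=\ell\dot\theta\,dt$.

Thus $(x,\theta)$ is a twisted path. Lemma 8 and (8) give
$$F(x,\theta)\le\liminf\mathcal A(\gamma_\kappa)\le\mu .$$
So $(x,\theta)$ is a minimizer. Moreover, $|\theta(0)-\Theta/2|\le\delta_1/2$.

### Step 5. The constraints are inactive

For large fixed $s$, the bracket defining $F$ on $[-s,s]$ is as close to $\mu$ as we wish. By Lemma 8 and (8), the two tails of $\gamma_\kappa$ beyond $\pm s$ then have arbitrarily small excess when $\kappa$ is small. Lemma 3 bounds their heavy distances from below for $|t|\ge s+1$. Lemma 7(b) and uniform convergence do the same for $|t|\le s+1$. These bounds do not depend on $\kappa$. Hence, for small $\kappa$, $\inf_tr_e>\eta$ along $\gamma_\kappa$ for all $e$.

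Let $k_0=\lfloor K/2\rfloor$. By Lemma 7(a), $\tau_{k_0}$ converges to the time at which $\theta=\Theta/2$. For small $\kappa$, consider the translate $\gamma_\kappa(\tau_{k_0}+\cdot)$.

- At time $0$ its norm is less than $R$, by Lemma 7(c).
- At time $0$ its lifted shape is interior to $\tilde B$. Indeed, by (B), the shape of $\gamma_\kappa$ stays interior to $B$ between $0$ and $\tau_{k_0}$.
- At time $0$ it is on $W_{k_0}$, strictly between $W_{k_-}$ and $W_{k_+}$.
- At times $\pm T$ it is strictly on the required sides, by (W3), since $|\tau_{k_0}|\le T/2$.

The translate has the same action, so it minimizes $\mathcal A$ on $\mathcal C$. It satisfies every constraint strictly. It is therefore a local minimizer from $a_\varepsilon$ to $b_\varepsilon$. This contradiction proves Proposition 4. ∎

## 7. Proof of the Theorem

Fix a small $m$ and $a,b\in S^*$. Let $\gamma$ be a local minimizer from $a$ to $b$.

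### Part 1: collisions are regularized

Away from collisions, $\gamma$ solves Newton's equations. Reparametrizing compact pieces, and translating the tails accordingly, shows that its energy is $1/2$ almost everywhere. Since heavy bodies do not collide, every collision is binary and of the form $q=z_i$.

Near a collision time $t_0$, the lift gives a continuous function $u$ with $u^2=q-z_i$. Let $\rho$ be the orthogonal projection of $\gamma$ on the subspace $\{q=z_i\}$, which has real dimension $2n-2$. With $Y=u^2$,
$$L_\varepsilon=\Big(\frac{m'}2|\dot Y|^2+\frac k{|Y|}\Big)+\frac12|\dot\rho|^2+V(Y,\rho),$$
where $m',k>0$ and $V$ is analytic. Call the term in parentheses the Kepler part.

Variation of $\rho$ shows that $\rho$ is $C^2$. So the Kepler energy $H=\frac{m'}2|\dot Y|^2-k/|Y|$ is bounded. For small $Y\ne0$,
$$\frac{m'}2\frac{d^2}{dt^2}|Y|^2=2H+\frac k{|Y|}+O(|Y|)>0 .$$
Thus $|Y|$ has no small positive local maximum. Collision times have measure zero, because the action is finite, so they are isolated. There are none for large $|t|$, so they are finite in number.

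On each side of $t_0$, the path solves the analytic Levi-Civita system. Therefore
$$u(t)=(u_\pm+o(1))\,|t-t_0|^{1/3}\quad(t\to t_0^\pm),\qquad|u_+|=|u_-|\ne0 .$$
We claim that every local minimizer satisfies
$$u_+=-u_-.\tag{11}$$

The action of the Kepler part is at least $2\sqrt{2m'k}$ times the Euclidean length of $u$, with equality at zero Kepler energy. If (11) fails, replace $u$ on $[t_0-h,t_0+h]$ by the chord, traversed at zero Kepler energy. This takes time $O(h)$ and saves at least $ch^{1/3}$. Reparametrize $\rho|_{[t_0-2h,t_0+2h]}$ affinely to match the new duration. All other terms change by $O(h)$, contradicting minimality.

By (11), the regularized positions and momenta agree on the two sides. So $\gamma$ is the Levi-Civita continuation, which proves Part 1.

### Part 2: almost every b is reached without collision

We use the following results of Chazy [3] and of [5, Sections 3–4]. Hyperbolic initial conditions form an open set, on which the asymptotic velocity is analytic. The orbits of the beam of $a$ form an analytic manifold of dimension $2n-1$. They have expansions
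$$\gamma(-t)=ta-(\log t)\nabla U_\varepsilon(a)+c+o(1),$$
whose remainder is a convergent series in $1/t$ and $(\log t)/t$. Both $c$ and the remainder depend analytically on the solution.

In particular, variations within the beam satisfy $\delta\gamma=O(1)$ and $\delta\dot\gamma\to0$ in the past. So the symplectic form vanishes on the beam.

**Claim.** If a local minimizer $\gamma$ has its first collision at $t_0$, then the nearby beam orbits that collide near $t_0$ form a proper analytic subset.

Take a section of the regularized flow that contains $\{u=0\}$ near the collision state. The beam meets it in an analytic manifold $\Lambda$ of dimension $2n-1$. The colliding orbits are given by $u=0$ on $\Lambda$. Suppose $u$ vanishes identically near our point.

On the regularized energy surface, $\{u=0\}$ has coordinates $(\rho,p_\rho,\arg p_u)$, and the symplectic form restricts to $dp_\rho\wedge d\rho$. Each tangent space of $\Lambda$ therefore projects to an isotropic subspace of $(\rho,p_\rho)$-space, of dimension at most $2n-2$. So $\partial/\partial\arg p_u$ is everywhere tangent to $\Lambda$.

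We obtain a family $\gamma_s$ of beam orbits, with $\gamma_0=\gamma$, which reach the same collision configuration at time $t_0$ with different values of $u_-$. They all have energy $1/2$. The first variation formula, which is valid up to the collision in Levi-Civita coordinates, gives
$$\frac d{ds}\Big(\int_{-t}^{t_0}L_\varepsilon(\gamma_s)-\langle a,\gamma_s(-t)\rangle\Big)=-\big\langle\dot\gamma_s(-t)+a,\ \partial_s\gamma_s(-t)\big\rangle .$$
The right side tends to $0$ as $t\to\infty$, uniformly for small $s$. So all these past halves have the same renormalized action.

Join the past half of $\gamma_s$ to the future half of $\gamma$. For small $s$, this lifted path is close to $\gamma$ and has the same action, so it is also a local minimizer. For $s\ne0$ it violates (11). This proves the claim.

Fix $a$. By the claim and a countable covering, the colliding local minimizers lie in a null subset of the beam. The outgoing velocity is an analytic map from the open set of regularized scattering orbits in the beam to $S$. Both spaces have dimension $2n-1$, so this map sends null sets to null sets.

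By Proposition 4, every $b\in S^*$ is reached by a local minimizer. Hence almost every $b$ is reached without collision.

Finally, collision-free scattering orbits form an open subset of the beam. The image of the regular points in this subset is open, and by Sard's theorem it still has full measure. ∎
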